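\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\mconn}{multiply connected}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The annular itineraries theorem]{A short proof of the annular itineraries theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rippon and Stallard proved that every {\tef} $f$ has a sequence of annuli, separated by the iterates of the maximum modulus, in which the image of each annulus covers the next one, and infinitely many of the images cover all the earlier ones with at most one exception. We give a short proof of this theorem, including its stronger form for functions with a {\mconn} Fatou component.

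The proof uses one covering lemma, obtained from Montel's theorem, and one application of Harnack's inequality. It also sharpens an estimate for orbits with a prescribed rate of growth.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $f$ is a {\tef} and $f^n$, $n\ge 0$, are its iterates. The {\it Fatou set} $F(f)$ is the largest open set in which these iterates form a normal family, and the {\it Julia set} is $J(f)=\C\setminus F(f)$. From iteration theory we need only the classical facts that $J(f)$ is non-empty, perfect and completely invariant, and is the closure of the set of repelling periodic points; see~\cite{wB93}. We write
\[
M(r)=\max_{|z|=r}|f(z)|\quad\text{and}\quad m(r)=\min_{|z|=r}|f(z)|,
\]
and we write $M^n$ for the $n$th iterate of $M$.

If $M(r)>r$ for all $r\ge R$, then the sets $A_0(R)=\{z:|z|<R\}$ and
\[
A_n(R)=\{z:M^{n-1}(R)\le |z|<M^n(R)\},\;\;n\ge 1,
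\]
partition the plane. The {\it annular itinerary} of a point $z$ is the sequence $s_0s_1\ldots$ such that $f^n(z)\in A_{s_n}(R)$ for all $n$. Rippon and Stallard introduced this notion in~\cite{RS15}, following their construction of slowly escaping points in~\cite{RS11}. Mart\'i-Pete~\cite{MP} later developed an analogue for self-maps of the punctured plane, and rates of escape in general are surveyed in~\cite{BR}.

Our purpose is to give a simpler proof of the main result of Rippon and Stallard's paper \cite[Theorem~1.1]{RS15}, which is as follows.

\begin{theorem}\label{annuli}
For every {\tef} $f$ there is a number $R>0$, which can be taken arbitrarily large, and there are closed annuli
\[
B_n=\{z:r_n\le |z|\le r'_n\},\;\;n\ge 0,
\]
all meeting $J(f)$, and integers $0\le n_1<n_2<\cdots$, such that
\begin{equation}\label{prop1}
B_n\subset A_n(R),\;\;\text{for } n\ge 0,
\end{equation}
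\begin{equation}\label{prop2}
f(B_n)\supset B_{n+1},\;\;\text{for } n\ge 0,
\end{equation}
and, for each $j\in\N$,
\begin{equation}\label{prop3}
f(B_{n_j})\supset B_{n},\;\;\text{for all but at most one } n\in\{0,\ldots,n_j\}.
\end{equation}

When $f$ has a {\mconn} Fatou component, it can also be arranged that there is no exceptional $n$ in \eqref{prop3}, and that the $n_j$ are exactly the integers $n\ge 0$ for which $f$ has a zero in $A_n(R)$.
\end{theorem}

By a standard compactness argument, recalled in Section~\ref{prescribed-proof}, any sequence $s_0s_1\ldots$ with $f(B_{s_n})\supset B_{s_{n+1}}$ for all $n$ is the annular itinerary of a point of $J(f)$. This is how periodic, bounded, oscillating and slowly escaping itineraries are obtained in~\cite{RS15}.

A small change in our construction gives the following result.

\begin{theorem}\label{prescribed}
Suppose that the {\tef} $f$ has no {\mconn} Fatou components, and that $R_0$ is sufficiently large. If
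\[
\alpha_n\ge R_0\;\;\text{and}\;\;\alpha_{n+1}\le M(\alpha_n),\;\;\text{for }n\ge 0,
\]
then some $\zeta\in J(f)$ satisfies $|f^n(\zeta)|\ge \alpha_n$ for all $n\ge 0$, and $|f^n(\zeta)|\le 2^{15}\alpha_n$ for infinitely many $n$.
\end{theorem}

{\it Remark}\;\;The corresponding upper bound in \cite[Theorem~6.2]{RS15} is $\alpha_n^{1+\varepsilon}$.

\medskip
The only earlier proof of Theorem~\ref{annuli} that we know is the one in~\cite{RS15}. It rests on two quantitative covering theorems, one from estimates for the hyperbolic metric and one from Harnack's inequality. It also uses a theorem of Bergweiler, Rippon and Stallard \cite[Theorem~1.2]{BRS} on large annuli in {\mconn} Fatou components. Harnack's inequality is applied at each step of two inductive constructions, and much of the work lies in controlling the errors that accumulate.

We keep three ideas from~\cite{RS15}: testing whether $m(s)\le 1$, choosing between two candidate annuli when it is, and, in the {\mconn} case, taking the $B_n$ to be the gaps between annuli that are mapped into one another. The simplification has three sources.
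\begin{itemize}
\item[(a)] One consequence of Montel's theorem provides the covering both when $m$ is small and when it is not. In the second case, the next annulus is found just by applying $M$ to two parameters, so no error arises.
\item[(b)] Harnack's inequality is therefore needed only after infinitely many such steps. By then the annuli are so wide that it gives $m(s)\ge M(s/c)$ with $c$ constant, and the growth of $M$ absorbs this loss in a single step.
\item[(c)] In the {\mconn} case, one annulus of fixed modulus is enough to start the process, and such an annulus can be found directly.
\end{itemize}
No result of \cite{RS15} or \cite{BRS} is assumed.

Section~\ref{preliminary} contains the results behind (a) and (b). Theorem~\ref{annuli} is proved in Section~\ref{MC} for functions with a {\mconn} Fatou component and in Section~\ref{noMC} for all other functions. Section~\ref{prescribed-proof} deals with Theorem~\ref{prescribed}.

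\section{Annuli covering lemmas}\label{preliminary}

For $0<r<s$, let
\[
A(r,s)=\{z:r<|z|<s\}\;\;\text{and}\;\;\overline A(r,s)=\{z:r\le |z|\le s\}.
\]
We begin with two well-known properties of the maximum modulus.

\begin{lemma}\label{Had}
Let $f$ be a {\tef}.
\begin{itemize}
\item[(a)] If $c>1$, then $M(cr)/M(r)\to\infty$ as $r\to\infty$.
\item[(b)] If $r$ is sufficiently large, then $M(r^k)\ge M(r)^k$ for all $k>1$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\phi(t)=\log M(e^t)$ is convex, by Hadamard's three circles theorem, and $\phi(t)/t\to\infty$ because $f$ is transcendental. So its right derivative $\phi'$ tends to $\infty$, which gives~(a). By convexity, $t\phi'(t)-\phi(t)$ is non-decreasing for $t>0$. It is positive somewhere, as otherwise $\phi(t)/t$ would be non-increasing. Hence $\phi(t)/t$ is eventually increasing, which gives~(b).
\end{proof}

Our covering lemma is a qualitative relative of \cite[Theorem~2.2]{RS15} and \cite[Theorem~3.3]{BRS}; see also \cite[Theorem~5]{Six}. For an earlier use of normal families to cover annuli, see \cite[Proposition~5.1]{BDF}.

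\begin{lemma}\label{cover}
The following holds for all sufficiently large $s$. If
\[
w\ne 0,\quad m(s)\le |w|\le M(s)\quad\text{and}\quad |w'|\le \tfrac12|w|,
\]
then $f$ takes at least one of the values $w$, $w'$ in $A(s/2,2s)$.
\end{lemma}
\begin{proof}
Consider the analytic functions $g:A(1/2,2)\to\C\setminus\{0,1\}$ such that $|g|\le 3$ at some point of the unit circle. By Montel's theorem they form a normal family, and no sequence of them tends locally uniformly to~$\infty$. So they are bounded on $\{z:|z|=3/2\}$ by an absolute constant $C\ge 1$.

If $f$ omits $w$ and $w'$ in $A(s/2,2s)$, then
\[
g(z)=\frac{f(sz)-w'}{w-w'}
\]
belongs to this family, since $m(s)+|w'|\le \tfrac32|w|\le 3|w-w'|$. Hence
\[
M(3s/2)\le |w'|+C|w-w'|\le 2C|w|\le 2CM(s).
\]
By Lemma~\ref{Had} part~(a), this is false for large $s$.
\end{proof}

For the rest of the paper we fix $R_0\ge 256$ so large that $J(f)$ meets $\{z:|z|<R_0\}$, that Lemma~\ref{Had} part~(b) and Lemma~\ref{cover} apply for $r,s\ge R_0$, and that
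\begin{equation}\label{growth}
M(r)\ge r^2\;\;\text{and}\;\;M(2r)\ge 2^{15}M(r),\;\;\text{for }r\ge R_0.
\end{equation}
We also put
\[
E(a,b)=\overline A(a/8,8b),\;\;\text{for }8R_0\le a<b.
\]
In particular, $\overline A(t,128t)=E(8t,16t)$ for $t\ge R_0$.

\begin{corollary}\label{forward}
If $8R_0\le a<b$ and $f$ has no zeros in $A(a/4,4b)$, then
\[
f(E(a,b))\supset E(M(a),M(b)).
\]
\end{corollary}
\begin{proof}
Let $w\in E(M(a),M(b))$. Then $M(a/2)\le |w|\le M(2b)$, by \eqref{growth}, so $|w|=M(s)$ for some $s\in[a/2,2b]$. Since $A(s/2,2s)\subset A(a/4,4b)$, the result follows from Lemma~\ref{cover} with $w'=0$.
\end{proof}

The next lemma produces annuli that are mapped {\it into} one another. The way in which Harnack's inequality is applied comes from \cite[Lemma~5]{RS11} and \cite[Theorem~3.1]{BRS}; it is combined with Hadamard convexity in \cite{BRS} and \cite{RS15} too.

\begin{lemma}\label{absorb}
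Suppose that $R_0\le a<b$ and that
\begin{equation}\label{big}
|f|>1\;\;\text{on }\;\overline A(M^n(a),M^n(b)),\;\;\text{for }n\ge 0.
\end{equation}
Then there are annuli $G_n=\overline A(p_n,q_n)$, $n\ge 0$, such that
\[
R_0\le p_n<q_n<p_{n+1},\quad q_{n+1}=M(q_n)\quad\text{and}\quad f(G_n)\subset G_{n+1}.
\]
\end{lemma}
\begin{proof}
Choose $k\in(1,2]$ with $a^{k^3}\le b$, and put
\[
u_n=M^n(a^k),\quad v_n=M^n(a^{k^2})\quad\text{and}\quad c=\exp\left(\frac{2\pi k}{k-1}\right).
\]
Repeated use of Lemma~\ref{Had} part~(b) gives
\begin{equation}\label{spread}
M^n(a)\le u_n^{1/k},\quad u_n^k\le v_n\quad\text{and}\quad v_n^k\le M^n(b).
\end{equation}
Also $v_0\le u_0^2\le u_1$, by \eqref{growth}, so $v_n\le u_{n+1}$ for all $n$. As $u_n\to\infty$, there is an $N$ such that $u_n\ge cR_0$ and $v_n>2cu_n$ for $n\ge N$. We claim that
\begin{equation}\label{mM}
m(s)\ge M(s/c),\;\;\text{for }s\in[u_n,v_n],\;n\ge N.
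\end{equation}

Given such an $s$, put $L=(1-1/k)\log s$ and $\theta=1-2\pi/L$. Then $s^{\theta}=s/c\ge R_0$, so $0<\theta<1$ and $L>2\pi$. By \eqref{big} and \eqref{spread}, we have $|f|>1$ in $A(s^{1/k},s^k)$. Since $k-1\ge 1-1/k$, the function $\log|f(e^t)|$ is therefore positive and harmonic in the strip $|\operatorname{Re}t-\log s|<L$. It takes the values $\log M(s)$ and $\log m(s)$ at points of the central line that are at most $\pi$ apart. Harnack's inequality in a disc of radius $L$, followed by Lemma~\ref{Had} part~(b), now gives
\[
\log m(s)\ge \frac{L-\pi}{L+\pi}\log M(s)\ge \theta\log M(s)\ge \log M(s^{\theta})=\log M(s/c).
\]
This proves \eqref{mM}.

For $n\ge N$, put $p_n=2cu_n$ and $q_n=v_n$, so that $R_0\le p_n<q_n<p_{n+1}$. If $p_n\le |z|\le q_n$, then, by \eqref{growth} and \eqref{mM},
\[
p_{n+1}=2cM(u_n)\le M(2u_n)\le |f(z)|\le M(v_n)=q_{n+1},
\]
provided that $N$ is also so large that $M(2u_n)\ge 2cM(u_n)$ for $n\ge N$. Lemma~\ref{Had} part~(a) allows this choice. It remains to shift the index by $N$.
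\end{proof}

\section{Proof of Theorem~\ref{annuli}: {\mconn} Fatou components}\label{MC}

To apply Lemma~\ref{absorb} we need one annulus on which no iterate is small. Its existence follows from results of Baker \cite[Theorem~3.1]{iB84} and Zheng~\cite{Zh}, but a direct proof is short.

\begin{lemma}\label{start}
If $f$ has a {\mconn} Fatou component $U$, then there are arbitrarily large $r$ such that $|f^n|>1$ on $\overline A(r,128r)$ for all $n\ge 0$.
\end{lemma}
\begin{proof}
Take a Jordan curve $\gamma\subset U$ whose interior $D$ meets $J(f)$. Then $D$ contains infinitely many repelling periodic points. If a subsequence of $(f^n)$ were bounded on $\gamma$, then it would be bounded in $D$, and so would have bounded derivatives at a repelling periodic point, which is impossible. By normality, we obtain Baker's result that $f^n\to\infty$ locally uniformly in $U$.

Let $V\supset\gamma$ be a domain with compact closure in $U$, let $z_0\in\gamma$ and put $\rho_n=|f^n(z_0)|$. Since $f^n\to\infty$ uniformly in $V$, it is enough to show that $f^n(V)\supset\overline A(\rho_n,128\rho_n)$ for infinitely many $n$.

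Suppose not. Then, for all large $n$, the function $f^n$ omits in $V$ both $0$ and some $w_n\in\overline A(\rho_n,128\rho_n)$. The entire functions $g_n=f^n/w_n$ omit $0$ and $1$ in $V$, and $1/128\le |g_n(z_0)|\le 1$. By Montel's theorem, a subsequence converges locally uniformly in $V$ to a finite limit, and by the maximum principle it also converges uniformly in $\overline D$. The limit $g$ is analytic in the domain $V\cup D$, and $g(z_0)\ne 0$. However, $w_n\to\infty$, so $g$ vanishes at each of the infinitely many periodic points in the compact set $\overline D\subset V\cup D$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{annuli} when $f$ has a {\mconn} Fatou component]
Take $r\ge R_0$ as in Lemma~\ref{start}, and put $a=8r$ and $b=16r$. Then $|f|>1$ on each of the sets $f^n(E(a,b))$. Hence, by Corollary~\ref{forward} and induction,
\[
E(M^n(a),M^n(b))\subset f^n(E(a,b)),\;\;\text{for }n\ge 0,
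\]
and so \eqref{big} holds. Let $G_n=\overline A(p_n,q_n)$ be the annuli given by Lemma~\ref{absorb}, and define
\[
B_n=\overline A(q_n,p_{n+1}),\;\;\text{for }n\ge 0.
\]
We have $|f|\ge p_{n+1}$ on $G_n\cup G_{n+1}$, which contains $\partial B_n$. By Rouch\'e's theorem,
\begin{equation}\label{rouche}
\text{for }|w|<p_{n+1},\quad w\in f(B_n)\;\text{ if and only if }\;0\in f(B_n).
\end{equation}
If only finitely many $B_n$ contained zeros of $f$, then each $w\in\C$ would be omitted in $G_n\cup B_n$ for all large $n$. Every value would then be taken only finitely often, contrary to Picard's theorem. So infinitely many $B_n$ contain zeros. After discarding finitely many annuli and relabelling, we may assume that $B_0$ is one of them and that $R=q_1$ is as large as we wish. Let $(n_j)$ list the $n$ for which $B_n$ contains a zero.

Now $B_0\subset A_0(R)$ and
\[
B_n\subset A_n(R)=\{z:q_n\le |z|<q_{n+1}\}\subset B_n\cup G_{n+1},\;\;\text{for }n\ge 1.
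\]
This gives \eqref{prop1}. Since $f$ has a zero in $B_0$ and none in any $G_n$, it also shows that the $n_j$ are exactly the $n\ge 0$ for which $A_n(R)$ contains a zero.

The set $f(B_{n_j})$ is closed, so \eqref{rouche} gives
\begin{equation}\label{disc}
f(B_{n_j})\supset\{w:|w|\le p_{n_j+1}\}\supset B_0\cup\cdots\cup B_{n_j}.
\end{equation}
This is \eqref{prop3} with no exception.

Next, let $q_{n+1}<|w|<p_{n+2}$. On the circle $|z|=p_{n+1}$ we have $|f|\ge p_{n+2}>|w|$, and $f$ has a zero inside this circle. By Rouch\'e's theorem, $f(z)=w$ for some $z$ with $|z|<p_{n+1}$. Also $|z|>q_n$, because $|w|>q_{n+1}=M(q_n)$. Thus the closed set $f(B_n)$ contains the interior of $B_{n+1}$, and \eqref{prop2} follows.

Finally, by \eqref{prop2} and \eqref{disc}, some forward image of each $B_n$ contains the disc $\{w:|w|<R_0\}$, which meets $J(f)$. By complete invariance, $B_n$ meets $J(f)$.
\end{proof}

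\section{Proof of Theorem~\ref{annuli}: no {\mconn} Fatou components}\label{noMC}

Here we first build the whole sequence $(B_n)$ from Lemma~\ref{cover} and its corollary. Lemma~\ref{absorb} enters only at the end, to show that the sequence $(n_j)$ is infinite.

\begin{proof}[Proof of Theorem~\ref{annuli} when $f$ has no {\mconn} Fatou components]
A circle in $F(f)$ cannot now surround a point of $J(f)$, so
\begin{equation}\label{circles}
\{z:|z|=s\}\cap J(f)\ne\emptyset,\;\;\text{for }s\ge R_0.
\end{equation}
Take any $r\ge R_0$. We define annuli
\[
B_n=\overline A(r_n,r'_n)=E(a_n,b_n),\;\;\text{where }8R_0\le a_n<b_n,
\]
beginning with $B_0=\overline A(r,128r)$. By \eqref{circles}, they will all meet $J(f)$. Given $B_n$, call $n$ a {\it return index} if
\[
m(s)\le 1\;\;\text{for some }s\in[2r_n,r'_n/2]=[a_n/4,4b_n].
\]

(1)\;\;If $n$ is not a return index, put $a_{n+1}=M(a_n)$ and $b_{n+1}=M(b_n)$. Then $f(B_n)\supset B_{n+1}$, by Corollary~\ref{forward}.

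(2)\;\;If $n$ is a return index, then the corresponding $s$ satisfies $A(s/2,2s)\subset B_n$ and $M(s)\ge M(2r_n)\ge 2^{15}M(r_n)$. So, by Lemma~\ref{cover},
\begin{equation}\label{pair}
f(B_n)\text{ contains $w$ or $w'$ whenever }1\le |w|\le 2^{15}M(r_n)\text{ and }|w'|\le\tfrac12|w|.
\end{equation}
It follows that $f(B_n)$ contains $\overline A(t,128t)$ for $t=M(r_n)$ or for $t=256M(r_n)$, since one omitted value from each of these annuli would contradict \eqref{pair}. Let $B_{n+1}=E(8t,16t)$ be one of them that is covered.

This defines $(B_n)$ and gives \eqref{prop2}. In both cases \eqref{growth} shows that
\begin{equation}\label{track}
M(r_n)\le r_{n+1}\;\;\text{and}\;\;r'_{n+1}\le M(r'_n).
\end{equation}
Hence $r_n\ge M^n(r)$ and, using \eqref{growth} and $r\ge 256$,
\begin{equation}\label{separate}
2r'_n\le 2M^n(128r)\le M^n(256r)\le M^{n+1}(r)\le M(r_n)\le r_{n+1}.
\end{equation}
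In particular $M^n(r)\le r_n<r'_n<M^{n+1}(r)$, so \eqref{prop1} holds with $R=M(r)$.

Let $n$ be a return index and let $0\le p<q\le n$. By \eqref{separate}, any $w'\in B_p$ and $w\in B_q$ satisfy the inequalities in \eqref{pair}. Therefore $f(B_n)$ contains $B_p$ or $B_q$. So \eqref{prop3} holds if we take the $n_j$ to be the return indices.

It remains to show that there are infinitely many return indices. If there are none from $N$ onwards, then $a_{N+n}=M^n(a_N)$ and $b_{N+n}=M^n(b_N)$ for $n\ge 0$, and \eqref{big} holds with $a=a_N$ and $b=b_N$. Lemma~\ref{absorb} then gives an annulus $G_0\subset\{z:|z|\ge R_0\}$ on which $f^n\to\infty$ uniformly. The interior of $G_0$ lies in $F(f)$, contrary to \eqref{circles}.
\end{proof}

\section{Proof of Theorem~\ref{prescribed}}\label{prescribed-proof}

We pass from annuli to orbits by the following standard lemma; see \cite[Lemma~1]{RS11}.

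\begin{lemma}\label{top}
Suppose that the compact sets $K_n$, $n\ge 0$, all meet $J(f)$ and satisfy $f(K_n)\supset K_{n+1}$. Then some $\zeta\in J(f)$ satisfies $f^n(\zeta)\in K_n$ for all $n\ge 0$.
\end{lemma}
\begin{proof}
The sets $\{z\in J(f):f^k(z)\in K_k\text{ for }0\le k\le n\}$ are compact and decrease with $n$. Each is non-empty, as we see by pulling back a point of $K_n\cap J(f)$. So they have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prescribed}]
Repeat the construction of Section~\ref{noMC} with $r=\alpha_0$, but in case~(2) choose between $t=\alpha_{n+1}$ and $t=256\alpha_{n+1}$. We check by induction that this is possible and that $r_n\ge\alpha_n$. If $r_n\ge\alpha_n$, then $\alpha_{n+1}\le M(r_n)$. In case~(1) this gives $r_{n+1}\ge\alpha_{n+1}$, by \eqref{track}. In case~(2) it shows that \eqref{pair} applies to the two new candidates, so one of them is covered, and again $r_{n+1}\ge\alpha_{n+1}$.

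The last paragraph of Section~\ref{noMC} involves only case~(1), so there are still infinitely many return indices $n$. For each of them, $r'_{n+1}\le 2^{15}\alpha_{n+1}$. By \eqref{circles}, we can apply Lemma~\ref{top} with $K_n=B_n$, and this gives the required point $\zeta$.
\end{proof}

\end{document}
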